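# Heteroclinic minimizers of a generalized Frenkel–Kontorova model without the Birkhoff assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rational rotation vectors, Li and Cui constructed by minimization a hierarchy of heteroclinic, minimal and Birkhoff solutions of a generalized Frenkel–Kontorova model. We set up such a hierarchy for every rotation vector $\alpha$ and every real direction. If $\alpha$ has at most two independent resonances, we prove that it contains every minimizer at bounded distance from $\alpha\cdot i$. In particular, all these minimizers are Birkhoff, which answers the lattice form of a question of Bangert in dimension two. In every dimension $n\ge4$ we construct a model for which the answer is negative. The case of three resonances is left open.

## 1. Introduction

This paper concerns the ground states of a generalized Frenkel–Kontorova (FK) model on $\mathbb Z^n$. Two lines of earlier work lead to our results.

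**1.1. Heteroclinic solutions of the FK model.** The basic example is $-\Delta u+V'(u)=0$, with the lattice Laplacian and a periodic $V$. As in Aubry–Mather and Moser–Bangert theory, one usually studies minimizers that are *Birkhoff*, that is, do not cross their integer translates. They exist for every rotation vector [15]. Miao, Qin and Wang [12] classified them by secondary invariants, following Bangert [3].

Li and Cui [8] adapted the renormalized functionals of Rabinowitz and Stredulinsky [17]. Their main theorem says that, for $\alpha\in\mathbb Q^n$, every gap between periodic minimizers contains a minimizer heteroclinic in a prescribed rational direction, and that the construction can be repeated in the new gaps. For an Allen–Cahn equation, Li [7] extended the method to irrational data. The classification statements in all these works assume the Birkhoff property.

**1.2. Bangert's question.** Bangert [3] asked whether a minimizer at bounded distance from a linear function must be Birkhoff. For elliptic integrands he proved this when there is no resonance [3, Theorem 8.4]. One-dimensional chains are treated in [16].

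For the autonomous Allen–Cahn equation the question is a form of De Giorgi's problem [6]. There the answer is positive for $n\le7$ [18] and negative for $n\ge8$ [9]. For an anisotropic Allen–Cahn energy, Lu, Wang, Wei and Wu [10] recently found a nonplanar minimizer in $\mathbb R^4$. These results rely on invariance under all translations. On a lattice, interfaces can be pinned and the surface tension need not be differentiable. We know of no earlier answer for resonant lattice models with $n\ge2$.

**1.3. Main results of this paper.** Let $d(\alpha)$ be the rank of $\{k\in\mathbb Z^n:\alpha\cdot k\in\mathbb Z\}$. Under the hypotheses (S1)–(S3) of [8], we prove the following.

- For every $\alpha\in\mathbb R^n$, each gap contains a heteroclinic minimizer for each real direction in the resonance space. It minimizes a nonnegative renormalized functional, and the construction can be iterated (Theorem 3.3).
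- If $d(\alpha)\le2$, every minimizer with $\sup_i|u(i)-\alpha\cdot i|<\infty$ is Birkhoff and is produced by this construction (Theorem 4.5). This covers all $\alpha$ when $n=2$, and all $\alpha\notin\mathbb Q^3$ when $n=3$.
- For every $n\ge4$ there is a model with a bounded minimizer that is not Birkhoff (Theorem 5.4).

The existence statement in the first item is essentially known [12, 7]; we need the variational form given here. The second and third items are the new results. We do not settle $d(\alpha)=3$.

Periodic calibrations, and their use for ordering and strict convexity, follow Chambolle, Goldman and Novaga [4]. Our lattice calibrations come from the greedy construction for submodular functions [2]. The counterexample uses Morgan's cone [14], comparison surfaces like those of Mooney and Yang [13], and the barrier scheme of [9, 10]. The main new tools are a rearrangement estimate (Lemma 4.1) and a cancellation of lattice pinning (Section 5.2).

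Section 2 contains comparison results, and Section 3 constructs the heteroclinic solutions. Section 4 proves completeness. Section 5 gives the counterexample.

## 2. Preliminary

Let $B=\{k\in\mathbb Z^n:|k|_1\le r\}$, and write $j\sim l$ if $|j-l|_1=1$. Assume that $s\in C^2(\mathbb R^B)$ satisfies:

- (S1) $s(u+1)=s(u)$;
- (S2) $s$ is bounded below, and $s(u)\to\infty$ as $|u(j)-u(l)|\to\infty$, for $j\sim l$ in $B$;
- (S3) $\partial_j\partial_ls\le0$ for $j\ne l$, and $\partial_0\partial_ls<0$ for $l\sim0$.

Put $S_j(u)=s(u(j+\cdot)|_B)$. The formal energy is $W=\sum_jS_j$. A *solution* is a configuration with $W_i(u):=\sum_j\partial_iS_j(u)=0$ for all $i$. For $g=(k,l)\in\mathbb Z^{n+1}$ let $\tau_gu=u(\cdot+k)+l$.

**Definition 2.1** (cf. [15]). A configuration $u$ is a *minimizer* if no finitely supported perturbation lowers $W$. It is *Birkhoff* if it is comparable with every $\tau_gu$. It is *plane-like* with rotation vector $\alpha$ if $u(i)-\alpha\cdot i$ is bounded.

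Set $\bar\alpha=(\alpha,1)$ and $\Gamma_\alpha=\{g:\bar\alpha\cdot g=0\}$, a group of rank $d(\alpha)$.

In Sections 2–4 all configurations stay within a fixed distance of $\alpha\cdot i$. Thus the first two derivatives of $s$ are bounded, the strict inequality in (S3) is uniform, and minimality extends to summable perturbations. By (S3),
$$S_j(u\wedge u')+S_j(u\vee u')\le S_j(u)+S_j(u'),\tag{2.1}$$
and there are $c,C>0$ such that
$$u\mapsto Cu(j)-cu(l)-W_j(u)\quad\text{is nondecreasing for }j\sim l.\tag{2.2}$$
Hence two solutions $u\le u'$ are equal or strictly ordered. In particular, two solutions whose minimum is a solution are comparable.

**Lemma 2.2.** *Let $u,u'$ be minimizers, and let $h=(u-u')^+$ be summable on $\Omega\subset\mathbb Z^n$. Let $\partial\Omega$ be the set of sites within distance $2r$ of both $\Omega$ and $\Omega^c$. Then*
$$\sum_{i\in\Omega\setminus\partial\Omega}W_i(u\wedge u')^2\le C\sum_{\partial\Omega}h^2.$$

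**Proof:** Let $\psi=h1_\Omega$ and $\chi=u'-u+\psi$. Their supports are disjoint, and $\chi\ge-h1_{\Omega^c}$. By (S3),
$$[W(u-\psi)-W(u)]+[W(u'+\psi)-W(u')]=\int_0^1\!\!\int_0^1D^2W(u-a\psi+b\chi)[\psi,\chi]\,da\,db\le C\sum_{\partial\Omega}h^2.$$
The second bracket is nonnegative. On $\Omega\setminus\partial\Omega$ we have $W_i(u-\psi)=W_i(u\wedge u')$. A small gradient step on any finite part of this set lowers $W(u-\psi)$ by at least $c\sum W_i(u\wedge u')^2$. The result cannot be below $W(u)$, which gives the estimate. □

**Lemma 2.3.** *Let $u,u'$ be minimizers. If every ball of radius $L$ contains a site where $u'-u\ge\delta>0$, then $u<u'$.*

**Proof:** Let $m=u\wedge u'$. By (2.2), $c(u'-m)(l)\le C(u'-m)(j)+W_j(m)$ for $j\sim l$. If $u(i)>u'(i)$, then $(u'-m)(i)=0$. Following a path, we find $j$ within distance $L$ of $i$ with $|W_j(m)|\ge c'>0$.

Let $N(R)$ count the sites of $[-R,R]^n$ where $u>u'$. For a fixed $L'$, Lemma 2.2 gives
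$$N(R-L')\le C\big(N(R+L')-N(R-L')\big).$$
Since $N$ cannot grow exponentially, it vanishes. □

**Definition 2.4.** Let $\Gamma\subset\Gamma_\alpha$ be a subgroup, acting on $\mathbb Z^n$ through its first $n$ components. A *$\Gamma$-strip* is an order interval $[v,w]$, where $v\le w$ are $\Gamma$-invariant minimizers and $\sum_{\mathbb Z^n/\Gamma}(w-v)<\infty$.

The next result contains the lattice version of [3, Theorem 8.4].

**Proposition 2.5.** *Let $u$ be a plane-like minimizer with rotation vector $\alpha$. Then $\tau_gu>u$ whenever $\bar\alpha\cdot g>0$, and $u$ lies in a $\Gamma_\alpha$-strip.*

**Proof:** For large $N$ we have $\tau_{Ng}u\ge u+1$. By telescoping, Lemma 2.3 applies to $u$ and $\tau_gu$.

By [15, Section 4], there is a $\Gamma_\alpha$-invariant Birkhoff minimizer $a$ with rotation vector $\alpha$. If $\alpha\in\mathbb Q^n$, take the strip $[a-N,a+N]$ with $N$ large. Otherwise the numbers $t=\bar\alpha\cdot g$ are dense, and $a_t:=\tau_ga$ increases with $t$.

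Suppose $u(i)>a_t(i)$ and $t'<t$. If $g=(k,l)$ satisfies $0<\bar\alpha\cdot g<t-t'$, then $(u-a_{t'})(i+k)>(u-a_t)(i)$. These $k$ are relatively dense, so $u>a_{t'}$ by Lemma 2.3.

Thus, with $t_*=\inf\{t:u\le a_t\}$, the configuration $u$ lies between the minimizers $v=\sup_{t<t_*}a_t$ and $w=\inf_{t>t_*}a_t$. We have $\tau_gv\ge w$ for $\bar\alpha\cdot g>0$. Hence the intervals $(v(i),w(i))$, $i\in\mathbb Z^n/\Gamma_\alpha$, embed disjointly in $\mathbb R/\mathbb Z$, and their total length is at most 1. □

## 3. Solutions heteroclinic in an arbitrary direction

Fix a $\Gamma$-strip $[v,w]$. Subtract $\alpha\cdot i$ from all configurations, so that $\Gamma$ acts by pure shifts. Identify $\Gamma$ with $\mathbb Z^d$, and extend this identification to a linear map $\mathbb R^n\to\mathbb R^d$. Let $[i]$ be the integer part of the image of $i$. Put $F=\{i:[i]=0\}$ and $\|u\|=\sum_F|u(i)|$. The set $F$ may be infinite, but $\|w-v\|<\infty$ gives dominated convergence in all sums below.

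Let $\mathcal M$ be the set of $\Gamma$-invariant minimizers in the strip. For invariant $a\in[v,w]$,
$$J(a):=\sum_{j\in F}\big(S_j(a)-S_j(v)\big)\ge0,\qquad\text{with equality if }a\in\mathcal M.\tag{3.1}$$
To see this, insert $a$ into $v$, or $v$ into $a$, on $\{|[i]|\le R\}$ and let $R\to\infty$.

**Definition 3.1.** Let $f=(f_{ji})_{i\in j+B}$ be a $\Gamma$-periodic family of uniformly Lipschitz functions on $[v(i),w(i)]$, with $f_{ji}(v(i))=0$. Call $f$ *admissible* if
$$e^f_j(u):=S_j(u)-S_j(v)-\sum_if_{ji}(u(i))\ge0\ \text{ on }[v,w],\qquad e^f_j(w)=0.$$
Call it a *calibration* if also $\sum_jf_{ji}=0$ for every $i$. Put $E^f_x=\sum_{[j]=x}e^f_j$. For a calibration, the renormalized functional is $\mathcal J^f=\sum_xE^f_x\ge0$, and its zeros are called *calibrated*.

For a calibration, $\mathcal J^f$ and $W$ have the same variations. Truncating a competitor at $v$ and $w$ does not raise its energy, so calibrated configurations are minimizers. Each $e_j^f$ satisfies (2.1), so the minimum of two calibrated configurations is calibrated. Therefore *the zeros of $\mathcal J^f$ form an ordered set*.

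For $\nu\in\mathbb R^d$, let $\mathcal A_\nu$ consist of the functions $\Lambda(i,t)=\nu\cdot[i]+\lambda(i,t)$, $v(i)<t<w(i)$, where $\lambda$ is bounded, $\Gamma$-periodic and nonincreasing in $t$. Define
$$V^\theta(i)=v(i)+|\{t:\Lambda(i,t)>\theta\}|,\qquad X(f,\Lambda)=\int_{\mathbb R}E_0^f(V^\theta)\,d\theta,$$
$$c^f(a)=\sum_{j\in F}\sum_if_{ji}(a(i))\,[i]\in\mathbb R^d\qquad(a\in\mathcal M).$$
Note that $\tau_xV^\theta=V^{\theta-\nu\cdot x}$.

**Proposition 3.2.** *For every $\nu$ there is a calibration $f^\nu$ with $\inf_{\mathcal A_\nu}X(f^\nu,\cdot)=0$.*

**Proof:** Put $\langle f,\Lambda\rangle=\sum_{j\in F}\sum_i\int f_{ji}'(t)\Lambda(i,t)\,dt$. Since $\sum_if_{ji}(w(i))$ is the same for all admissible $f$, Fubini's theorem shows that
$$\Psi(\Lambda):=X(f,\Lambda)+\langle f,\Lambda\rangle\quad\text{does not depend on }f.\tag{3.2}$$
Let $\mathcal B$ be the compact convex set of admissible families with Lipschitz constant at most $\sup|\partial_iS_j|$.

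Given $\Lambda$ and $j\in F$, complete the ordered family $V^\theta|_{j+B}$ by segments to a nondecreasing Lipschitz path $p_t$ from $v$ to $w$. Define $g_{ji}(p_t(i))=\int_0^t\partial_iS_j(p)\,\dot p(i)$. Then $e_j^g$ vanishes on the path. Integrating $\frac d{dt}S_j(u\wedge p_t)$ and using (S3) gives $e^g_j(u)\ge0$. Hence $g\in\mathcal B$ and $X(g,\Lambda)=0$, so $\Psi(\Lambda)=\max_{\mathcal B}\langle\cdot,\Lambda\rangle$.

The pairing is affine in each variable and continuous on $\mathcal B$. The minimax theorem [5] gives
$$\inf_{\mathcal A_\nu}\Psi=\max_{f\in\mathcal B}\inf_{\Lambda\in\mathcal A_\nu}\langle f,\Lambda\rangle.$$
With $G_i=\sum_jf_{ji}$, we have $\langle f,\Lambda\rangle=c^f(w)\cdot\nu+\sum_{i\in F}\int G_i'\lambda$. The inner infimum is $c^f(w)\cdot\nu$ if all $G_i\ge0$ and $G_i(w(i))=0$, and is $-\infty$ otherwise. Families of the first kind exist, since for $\nu=0$ we have $\Psi=\int J(V^\theta)\,d\theta\ge0$.

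Take a maximizer $f$ and set $f^\nu_{ji}=f_{ji}-\delta_{ij}G_j$. This is a calibration with the same $c^f(w)$, and (3.2) finishes the proof. □

For a calibration $f$ and invariant $a$ we have $E_0^f(a)=J(a)$. So $\mathcal M$ is the set of invariant calibrated configurations; it is compact and ordered. A *gap* is an adjacent pair $I=(a,b)$ in $\mathcal M$. Put
$$u_I=(u\vee a)\wedge b,\qquad c_I^f=c^f(b)-c^f(a),\qquad\sigma_I(\nu)=\sup_fc^f_I\cdot\nu,$$
the supremum being over calibrations. By (2.1),
$$\sum_IE_x^f(u_I)\le E_x^f(u).\tag{3.3}$$
Let $X_I(f,\Lambda)=\int E_0^f(V_I^\theta)\,d\theta$. As in (3.2), $X_I(f,\Lambda)+c_I^f\cdot\nu$ is independent of the calibration. Proposition 3.2 therefore gives
$$\sigma_I(\nu)=c_I^{f^\nu}\cdot\nu,\qquad\inf_{\mathcal A_\nu}X_I(f,\cdot)=\sigma_I(\nu)-c_I^f\cdot\nu.\tag{3.4}$$

**Theorem 3.3.** *Let $I=(a,b)$ be a gap and $\nu\ne0$. Let $f$ be a calibration with $c_I^f\cdot\nu=\sigma_I(\nu)$, for instance $f^\nu$. Let $\mathcal M_\nu(I)$ be the set of $U\in[a,b]$ such that*

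- *$\mathcal J^f(U)=0$;*
- *$\tau_xU\ge U$ whenever $\nu\cdot x\ge0$;*
- *$\tau_xU\to a$ as $\nu\cdot x\to-\infty$, and $\tau_xU\to b$ as $\nu\cdot x\to\infty$.*

*Then $\mathcal M_\nu(I)$ is a nonempty ordered set of minimizers, and $\tau_xU>U$ for $\nu\cdot x>0$. Any adjacent pair in it bounds a strip for $\Gamma'=\Gamma\cap\nu^\perp$ and is a gap of that strip.*

**Proof:** Take $\Lambda_k$ with $X_I(f,\Lambda_k)\to0$. After adding constants, $\|V^\theta_{k,I}-a\|$ is at most $\frac12\|b-a\|$ for $\theta>0$ and at least that for $\theta<0$. Since $\int_0^1E_x^f(V^\theta_{k,I})\,d\theta\le X_I(f,\Lambda_k)$, there are $\theta_k\in(0,1)$ with $\sum_x2^{-|x|}E_x^f(V_{k,I}^{\theta_k})\to0$.

A limit $U$ of these configurations is calibrated and monotone. It satisfies $\|U-a\|\le\frac12\|b-a\|\le\|\tau_xU-a\|$ for $\nu\cdot x>1$. Its limits as $\nu\cdot x\to\mp\infty$ belong to $\mathcal M$, so they are $a$ and $b$. Strict monotonicity follows from (2.2).

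For the last assertion we use the following observation.

(O) Let $U\le U'$ be calibrated and $\Gamma'$-invariant, with $\tau_xU\ge U'$ for $\nu\cdot x>0$. Then $\sum_{\mathbb Z^n/\Gamma'}(U'-U)\le\|w-v\|$, so $[U,U']$ is a $\Gamma'$-strip. By (3.1) in that strip, its $\Gamma'$-invariant minimizers are calibrated by $f$.

An adjacent pair satisfies these hypotheses, and the minimizers just described belong to $\mathcal M_\nu(I)$. □

**Corollary 3.4.** *If nonzero $\nu,\nu'$ are not positive multiples of each other, then $\sigma_I(\nu+\nu')<\sigma_I(\nu)+\sigma_I(\nu')$.*

**Proof:** Otherwise $f^{\nu+\nu'}$ can be used in Theorem 3.3 for both directions. The two heteroclinics would then be comparable. Shifting them along $\pm x$, where $\nu\cdot x>0>\nu'\cdot x$, shows that they are not. □

By *the hierarchy* we mean the sets $\mathcal M$ of all $\Gamma_\alpha$-strips, together with the solutions obtained by repeated use of Theorem 3.3.

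**Proposition 3.5** (cf. [7]). *A plane-like minimizer belongs to the hierarchy if and only if it is Birkhoff.*

**Proof:** Members of the hierarchy are Birkhoff by Proposition 2.5 and the inequalities $\tau_xU\ge U'$ above.

Conversely, first let $u\in[v,w]$ be a minimizer with $\tau_xu\ge u$ for $\nu\cdot x\ge0$, and let $a,b\in\mathcal M$ be its two limits. On the cylinder $C_{L,R}=\{|\nu\cdot x|\le L,\ |x|\le R\}$, compare $u$ with $(V^\theta\vee a)\wedge b$ and average over $\theta\in(0,1)$. This gives
$$\limsup_{R\to\infty}R^{1-d}\sum_{C_{L,R}}E_x^{f^\nu}(u)\le CX(f^\nu,\Lambda)+o(1)\qquad(L\to\infty).$$
The left side increases with $L$, so it vanishes for every $L$.

If $\nu\cdot\Gamma$ is discrete, $u$ is therefore calibrated. If it is dense, every interval of values of $\nu\cdot x$ accounts for at least $cR^{d-1}$ points. Hence the limits of $\tau_xu$ as $\nu\cdot x\to0^\pm$ are calibrated, and so is $u$, by (O). In both cases $u$ lies in $\mathcal M$ or in some $\mathcal M_\nu(I)$.

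Now let $u\notin\mathcal M$ be Birkhoff. It induces a translation-invariant total preorder on $\Gamma$, so there is $\nu\ne0$ with $\tau_xu\ge u$ for $\nu\cdot x>0$. The preceding argument applies to $\inf_{\Gamma'}\tau_xu$ and $\sup_{\Gamma'}\tau_xu$. These satisfy (O) and enclose $u$. Induction on the rank finishes the proof. □

## 4. Minimizers with at most two resonances

We keep the strip and a calibration $f$. For $\gamma\in\Gamma$ put
$$q_x^\gamma(U)=\sum_{[i]=x}\big((U(i)-U(i+\gamma))^+\big)^2.$$

**Lemma 4.1.** *Let $U\in[v,w]$, and let $P\subset\Gamma$ be finite. Suppose there is an injection $\iota$ from all but $N$ points of $P$ into $P+\gamma$, with $\tau_{\iota x}U\ge\tau_xU$ on $F$. Then, with $C$ independent of $U,P,N$,*
$$\sum_{x\in P}q_x^\gamma(U)\le C\sum_{\operatorname{dist}(x,P)\le C}E_x^f(U)+CN.$$

**Proof:** For each site $i$, arrange the numbers $U(i+x)$, $x\in P$, as $U^1(i)\le\dots\le U^{|P|}(i)$. Choose a numbering $\theta_i$ of $P$ with $U(i+x)=U^{\theta_i(x)}(i)$. Each $U^t$ lies in $[v,w]$. Put
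$$\mathcal E_j=\sum_{x\in P}e_j^f(\tau_xU),\qquad\rho_j^2=\sum_tW_j(U^t)^2,$$
$$g_{jl}=\sum_tU^t(j)U^t(l)-\sum_{x\in P}U(j+x)U(l+x)\ge0.$$

(A). For small $c$, the function $e_j^f(u)+c\sum_{l\sim j}u(j)u(l)$ still satisfies (2.1). Sorting can be done by repeatedly replacing pairs with their minimum and maximum. Hence
$$\sum_te_j^f(U^t)+c\sum_{l\sim j}g_{jl}\le\mathcal E_j.$$
By (2.2), a small gradient step at the site $j$ preserves $[v,w]$. It lowers the nonnegative sum $\sum_{l\in j+B}e_l^f$ by at least $cW_j^2$. Thus $\rho_j^2\le C\sum_{l\in j+B}\mathcal E_l$.

(B). For numberings $\theta,\theta'$, let $D_i(\theta,\theta')$ be the $\ell^2(P)$ norm of $U^\theta(i)-U^{\theta'}(i)$. For $j\sim l$, the sequence $M_t=CU^t(j)-cU^t(l)-W_j(U^t)$ is nondecreasing. Consequently
$$D_l(\theta,\theta')\le CD_j(\theta,\theta')+C\rho_j.$$
Let $\Delta=U^{\theta_j}(l)-U^{\theta_l}(l)$. The rearrangement inequality gives $\sum_P\Delta M_{\theta_j}\ge0$. Also $\sum_P\Delta\,U^{\theta_j}(j)=g_{jl}$ and $\sum_P\Delta\,U^{\theta_j}(l)=\frac12\sum_P\Delta^2$. By Cauchy–Schwarz,
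$$D_l(\theta_j,\theta_l)^2\le C(g_{jl}+\rho_j^2).$$
Using both estimates along a path from $i$ to $i+\gamma$, we obtain
$$D_i(\theta_i,\theta_{i+\gamma})^2\le C\sum_{|j-i|\le C}\mathcal E_j.$$

(C). For $i\in F$, the injection gives $U^{t+N}(i+\gamma)\ge U^t(i)$. Hence $\sum_t(U^t(i)-U^t(i+\gamma))^+\le N(w-v)(i)$. Write
$$U(i+x)-U(i+\gamma+x)=\big[U^{\theta_i(x)}(i)-U^{\theta_{i+\gamma}(x)}(i)\big]+\big[U^{\theta_{i+\gamma}(x)}(i)-U^{\theta_{i+\gamma}(x)}(i+\gamma)\big].$$
Square the positive parts and sum over $x\in P$ and $i\in F$. □

Let $u\in[v,w]$ be a minimizer. Comparison with $v$, followed by Lemma 4.1 with $\iota$ the identity on $P\cap(P+\gamma)$, gives
$$\sum_{|x|\le R}\big(E_x^f(u)+q_x^\gamma(u)\big)\le CR^{d-1}.\tag{4.1}$$
Next apply Lemma 2.2 to $\Omega=\{|[i]|\le\rho\}$ and average over $\rho\in[R/4,R/2]$. This yields
$$\liminf_{R\to\infty}\frac1R\sum_{|x|\le R}q_x^\gamma(u)=0\quad\Longrightarrow\quad u\text{ and }\tau_\gamma u\text{ are comparable}.\tag{4.2}$$

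These two facts settle $d=1$, so let $d=2$. We use standard facts on sets of finite perimeter [11] and pass to subsequences without comment. A *family* is a sequence $U=(U_R)$ in $[v,w]$, $R\to\infty$, with the following two properties.

- For each gap $I=(a,b)$, the maps $y\mapsto\tau_{\lfloor Ry\rfloor}(U_R)_I|_F$ converge in $L^1_{\rm loc}(\mathbb R^2;\ell^1(F))$ to $a+(b-a)1_{A_I}$, where $A_I$ has locally finite perimeter.
- The measures $R^{-1}\sum_xE_x^f(U_R)\delta_{x/R}$ converge to a Radon measure $\mu^f(U)$.

The sets $A_I$ decrease as $I$ increases. Put $\phi_I(\nu)=\sigma_I(\nu)-c_I^f\cdot\nu\ge0$. With $\nu_A$ the inner normal, let $P_I(A;\cdot)=\phi_I(\nu_A)\mathcal H^1|_{\partial^*A}$, and let $P_I(A)$ be its total mass.

**Lemma 4.2.** *Every family satisfies $\mu^f(U)\ge\sum_IP_I(A_I;\cdot)$. Call it* tight *if equality holds. For every half-plane $H$ there is a tight family $Z_H$ that equals $w$ on $RH$ and $v$ outside, except within distance $o(R)$ of $R\,\partial H$. In particular, $\sum_I\max_{S^1}\phi_I<\infty$.*

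**Proof:** Let $g$ be another calibration and $\Delta=c^g-c^f$. Suppose that $U_R$ converges, in the above sense, to $a+(b-a)1_A$ with $a,b\in\mathcal M$. For a test function $\eta$,
$$\sum_x\eta(x/R)(E_x^f-E_x^g)(U_R)=\sum_{i,j}\big(\eta([j]/R)-\eta([i]/R)\big)(g-f)_{ji}(U_R(i)).$$
Dividing by $R$ and using Taylor's formula and periodicity, we get
$$\mu^f(U)=\mu^g(U)+\big(\Delta(b)-\Delta(a)\big)\cdot D1_A.\tag{4.3}$$
Apply this to $U_I$, with $g=f^\nu$ for a countable dense set of $\nu$. Together with (3.3), this proves the lower bound.

Now let $H=\{\nu\cdot y>h\}$, $|\nu|=1$, and $g=f^\nu$. Choose $\Lambda_R$ with $X(g,\Lambda_R)\to0$ and $\sup|\lambda_R|=o(R)$. For $\rho\ge1$,
$$\int_{Rh}^{Rh+1}\sum_{|x|\le\rho R}E_x^g(V^\theta)\,d\theta\le C\rho R\,X(g,\Lambda_R).$$
So a suitable choice of $\theta$ gives a family $Z_H$ with $\mu^g(Z_H)=0$. By (4.3) and (3.4), it is tight provided that $\Delta(w)-\Delta(v)$ is the sum of the jumps of $\Delta$ across the gaps.

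For any $a<b$ in $\mathcal M$, let $Y$ equal $b$ on a half-plane and $a$ elsewhere, and let $Y'=a+b-Y$. For every calibration,
$$e_j(Y)+e_j(Y')=S_j(Y)+S_j(Y')-S_j(a)-S_j(b)\le C\sum_{i\in j+B}(b-a)(i)^2.$$
Then (4.3) gives $|\Delta(b)-\Delta(a)|\le C\|b-a\|^2$. Divide $[v,w]$ into finitely many gaps and pieces of width at most $\delta$. The latter contribute $O(\delta)$, which proves the claim. □

By (2.1),
$$\mu^f(U\wedge Y)+\mu^f(U\vee Y)\le\mu^f(U)+\mu^f(Y).\tag{4.4}$$
With Lemma 4.2, this has two consequences.

(T1) If $U,Y$ are tight and, for each $I$, their limit sets have $\mathcal H^1$-null common boundary, then $U\wedge Y$ and $U\vee Y$ are tight.

(T2) If $Y$ is tight and its limit sets contain those of $U$, then $\mu^f(U\wedge Y)\le\mu^f(U)$. If they are contained in those of $U$, then $\mu^f(U\vee Y)\le\mu^f(U)$.

Constant families in $\mathcal M$ are tight. By (T1) we obtain tight families $Z_G$ and $Z_{G^c}$ for every finite union $G$ of convex polygons whose sides lie on distinct lines.

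**Lemma 4.3.** *There are a sequence $R\to\infty$ and a half-plane $H=\{\nu\cdot y>0\}$ such that $U_R=u$ is a family with $A_I\in\{\emptyset,H,\mathbb R^2\}$ for every $I$.*

**Proof:** (A) *Compactness.* Fix $I=(a,b)$ and a small $\delta>0$. Call $x$ good if the configurations $\tau_yu_I$, $|y-x|\le1$, are all $\delta$-close in $\|\cdot\|$ to the same one of $a,b$.

A configuration in $[a,b]$ on which all $E_y^f$, $q_y^{\pm e_1}$ and $q_y^{\pm e_2}$ vanish is $a$ or $b$. By compactness, the sum of these quantities for $u_I$ over a fixed neighbourhood of any bad point is bounded below. Truncation does not increase them. By (4.1), there are $O(R)$ bad points in $\{|x|\le R\}$. Compactness in $BV$ and a diagonal argument give a family.

(B) *A comparison inequality.* Fix $I_0=(a,b)$, and let $Z=Z_G\wedge b$. Since $u$ is a minimizer, $\mu^f(u)(D)\le\mu^f(u\vee Z)(D)$ for a large disc $D$. By (4.4) and Lemma 4.2,
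$$\sum_{I\le I_0}P_I(A_I\cap G)\le\sum_{I\le I_0}P_I(G).$$
By polygonal approximation and lower semicontinuity, this holds for every bounded $G$ of finite perimeter.

Write $A=A_{I_0}$. Let $T\subset A^c$ have finite perimeter and be compactly contained in $D$. Put $T_I=T\setminus A_I$ and $\Sigma=\partial^*T\setminus\partial^*A$. Take $G=(A\cap D)\cup T$, so that $A_I\cap G=G\setminus T_I$. The set $G$ has density one at almost every point of $\partial^*T_I\setminus\Sigma$. Therefore
$$\sum_{I\le I_0}\Big[\int_{\partial^*T_I\setminus\Sigma}\phi_I(-\nu_{T_I})-\int_{\partial^*T_I\cap\Sigma}\phi_I(\nu_{T_I})\Big]\le0.\tag{4.5}$$

Suppose that $T$ lies in a half-plane whose boundary contains $\Sigma$. Since $\int_{\partial^*T_I}\nu_{T_I}=0$, each bracket is nonnegative by Jensen's inequality. By Corollary 3.4, it is positive if $|T_I|>0$. As $T_{I_0}=T$, we get $|T|=0$. Reversing the order gives the same conclusions for $T\subset A$.

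(C) *The boundary consists of lines.* Let $\Pi$ be a Jordan domain in a half-plane, bounded by a segment of its boundary line and a rectifiable arc contained in $\partial^*A$ up to a null set. By (B), both $\Pi\cap A$ and $\Pi\setminus A$ are null. So no such $\Pi$ exists.

The reduced boundary of a planar set of finite perimeter is, up to a null set, a countable union of rectifiable Jordan curves of finite total length [1, Corollary 1]. Apply this to $A\cap D$. A nonstraight arc inside $D$ would produce a domain $\Pi$, and so would two crossing chords. Thus $\partial^*A\cap D$ is a union of disjoint chords. Since $D$ is arbitrary, $\partial^*A$ is a locally finite union of parallel lines.

(D) *There is at most one line.* Otherwise let $T$ be a piece of length $\ell$ of the band between two consecutive lines, with normal $\nu$. In (4.5), or its reversed version, the negative terms stay bounded as $\ell\to\infty$. The positive term for $I_0$ is $\ell(\phi_{I_0}(\nu)+\phi_{I_0}(-\nu))\to\infty$, a contradiction.

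So every nontrivial $A_I$ is a half-plane. Being nested, these half-planes have the same normal. Replacing $R$ by $kR$ replaces $A_I$ by $A_I/k$. A diagonal sequence with $k\to\infty$ proves the lemma. □

**Lemma 4.4.** *Along this sequence, $\mu^{f^\nu}(u)=0$.*

**Proof:** Take $f=f^\nu$. Let $a$ and $b$ be the suprema of the upper endpoints of the gaps with $A_I=\mathbb R^2$ and with $A_I\ne\emptyset$, respectively; an empty supremum is $v$. Then $V=(Z_H\vee a)\wedge b$ has the same limit sets as $u$, and $\mu^f(V)=0$.

For an open square $Q$ centred at the origin, set
$$U=\big(u\wedge(V\vee Z_{Q^c})\big)\vee(V\wedge Z_Q).$$
By (T1) and (T2), $\mu^f(U)\le\mu^f(u)$. Away from $\partial Q$, the family $U$ equals $V$ inside $Q$ and $u$ outside. For a large disc $D$, minimality gives
$$\mu^f(u)(D)\le\mu^f(U)(D)\le\mu^f(u)(D\setminus Q).$$
Hence $\mu^f(u)(Q)=0$. □

**Theorem 4.5.** *Assume (S1)–(S3).*

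1. *In a $\Gamma$-strip with $\operatorname{rank}\Gamma\le2$, every minimizer is comparable with all its $\Gamma$-translates.*
2. *If $d(\alpha)\le2$, every plane-like minimizer with rotation vector $\alpha$ is Birkhoff and belongs to the hierarchy.*

**Proof:** Part 2 follows from part 1 and Propositions 2.5 and 3.5. In part 1 only $d=2$ remains. Take $\nu$ from Lemma 4.3 and $f=f^\nu$.

(A) *The case $\nu\cdot\gamma>0$.* The family $U=u\wedge Z_{\{\nu\cdot y>-2\}}$, with $|\nu|=1$, has $\mu^f(U)=0$ by (4.4) and Lemma 4.4. It equals $u$ on $\{|x|\le3R/2\}$. Let
$$P=\{x:|\nu\cdot x|\le3R,\ |\gamma^\perp\cdot x|\le|\gamma|R\}.$$
On the cells of $P\setminus(P+\gamma)$ we have $U=v$. So any bijection $P\to P+\gamma$ that fixes the common points is allowed in Lemma 4.1, with $N=0$. Thus $\sum_{|x|\le R}q_x^\gamma(u)=o(R)$, and (4.2) applies.

(B) *The case $\nu\cdot\gamma=0$, $\gamma\neq0$.* Fix $\gamma'$ with $\nu\cdot\gamma'\ne0$. By (A), every $\tau_{\gamma'+k\gamma}u$ is comparable with $u$. If the inequality changes direction between $k$ and $k+1$, then $\tau_\gamma u$ and $u$ are comparable. Otherwise, changing the sign of $\gamma'$ if necessary, $\tau_{\gamma'+k\gamma}u\ge u$ for all $k$.

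Let $P$ consist of the lattice points $t\gamma+t'\gamma'$ with $-M\le t,t'<M$, where $M=O(R)$ is an integer and $P\supset\{|x|\le R\}$. Fix the points of $P\cap(P+\gamma)$, and send each remaining $x\in P$ to $x+2M\gamma+\gamma'$. With $O(1)$ exceptions, this is an injection allowed in Lemma 4.1 for $U=u$. Lemma 4.4 and (4.2) finish the proof. □

**Remark 4.6.** A minimizer that depends only on $(i_1,i_2)$ minimizes the induced model on $\mathbb Z^2$, by the cut-off argument of [8, Lemma 3.22]. That model satisfies (S1)–(S3). Hence, in every dimension, the Birkhoff hypothesis can be deleted from [8, Proposition 4.16] and replaced by boundedness in [8, Theorem 3.21(2)].

## 5. A bounded minimizer that is not Birkhoff

This section is independent of Sections 3–4 and has its own notation. Let $n=4$ and $z=(x,y)\in\mathbb R^2\times\mathbb R^2$. We use period 2, with wells at the odd integers, and rescale at the end.

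**5.1. Comparison surfaces.** The signed distance to the cone $\{|x|=|y|\}$ is $\xi_0=(|x|-|y|)/\sqrt2$. On the cone, its first three derivatives form a *cone jet* $(p,\kappa Q(p),\kappa^2Q'(p))$. Here $\kappa=1/|z|$, and $p=(p',p'')$ lies in $\mathbb T=\{|p'|=|p''|=2^{-1/2}\}$. The matrix $Q$ is the projection onto $(p'^\perp,0)$ minus the projection onto $(0,p''^\perp)$. For $K>0$ and even $M$, put
$$\sigma(p)=K(|p'|^M+|p''|^M)^{1/M}.$$
By symmetry,
$$Qp=0,\qquad\operatorname{tr}Q=0,\qquad D^2\sigma(p)[Q]=0\qquad(p\in\mathbb T).\tag{5.1}$$

Fix a smooth even $g$ with $0\le g'<1$ on $[0,\infty)$ and $g(t)=t+t^{-1/5}$ for $t\ge2$. For $\lambda\ge1$, let $\xi_\lambda\ge\xi_0$ be the signed distance to $\Sigma_\lambda=\lambda\{|y|=g(|x|)\}$, positive at the origin. Put
$$\varrho=(\lambda^2+|z|^2)^{1/2},\qquad\omega=\lambda^{6/5}\varrho^{-11/5},\qquad\text{so that}\quad\varrho^{-11/5}\le\omega\le\varrho^{-1}.$$
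For some $\eta>0$, $\xi_\lambda$ is smooth on $\{|\xi_\lambda|\le2\eta\varrho\}$, with $|D^{j+1}\xi_\lambda|\le C_j\varrho^{-j}$. The jet $(p,A,A')$ of $\xi_\lambda$ at a point of $\Sigma_\lambda$ satisfies
$$\varrho^{-1}|p-p_0|+|A-\kappa Q(p_0)|+\varrho\,|A'-\kappa^2Q'(p_0)|\le C\omega\tag{5.2}$$
for some cone jet with $\kappa\asymp1/\varrho$. Indeed, by scaling we may take $\lambda=1$. On compact sets there is nothing to prove. Far out, after rescaling by $\varrho$, the surface is a graph of size $O(\varrho^{-6/5})$ over the cone in every $C^j$.

**Lemma 5.1.** *For a large even $M$ there is $c_0>0$, independent of $K$ and $\lambda$, with $-D^2\sigma(p)[A]\ge c_0K\omega$ on $\Sigma_\lambda$.*

**Proof:** Take $\lambda=1$, $t=|x|$ and $a=g'(t)$. Computing the divergence of $D\sigma(\nabla(g(|x|)-|y|))$ gives
$$-D^2\sigma(p)[A]=K(1+a^M)^{\frac1M-1}\Big[\frac1g-\frac{a^{M-1}}t-\frac{(M-1)a^{M-2}g''}{1+a^M}\Big].$$
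For $t\ge2$ we have $tg''=\frac65(1-a)$ and $t/g\ge1-5(1-a)$. By the AM–GM inequality,
$$(1-a^{M-1})(1+a^M)\ge2(M-1)(1-a)a^{M-1}.$$
If also $a\ge0.99$ and $M\ge20$, then $t$ times the bracket is at least
$$(1-a^{M-1})\Big(1-\frac3{5a}\Big)-5(1-a)\ge\Big(\frac{17}3-5\Big)(1-a)=\frac2{15}t^{-6/5}.$$
On the remaining compact interval, $a\le a_0<1$ and $a\le Ct$. There the bracket tends uniformly to $1/g$ as $M\to\infty$. □

**5.2. The potential.** The margin in Lemma 5.1 can be as small as $\varrho^{-11/5}$. We must therefore cancel the lattice errors of orders $1$, $\varrho^{-1}$ and $\varrho^{-2}$.

Write $\langle\tau\rangle=(1+\tau^2)^{1/2}$. Fix an even Schwartz function $\psi>0$ with integral 1 and compactly supported Fourier transform. Let $\varphi$ be odd, with $\varphi'=c\,\psi*\langle\cdot\rangle^{-4}$ and $\varphi(\pm\infty)=\pm1$. Then $\varphi'\asymp\langle\tau\rangle^{-4}$ and $\varphi'''/\varphi'\sim20\tau^{-2}$ at infinity.

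Substitute $u=\varphi(\varepsilon\xi)$. We write potentials as $\varepsilon^2\ell$, where $\ell$ is a function of $t=\xi(0)$ and the differences $\xi(k)-\xi(0)$. Put $\tau=\varepsilon t$. A function belongs to $\mathcal S^a$ if:

- its Fourier transform in $\tau$ is supported in a fixed compact set;
- each derivative of order $j$ in $\tau$, and of any order in the other variables, is $O(\langle\tau\rangle^{-a-j})$, uniformly in $\varepsilon$ and locally uniformly in those variables.

Let $\ell_k$ be the derivative in the $k$th difference, and let $(z)$ denote evaluation at $\xi(z+\cdot)$. The Euler–Lagrange expression is
$$\mathcal L\xi(z)=\partial_t\ell(z)+\sum_{k\ne0}\big(\ell_k(z-k)-\ell_k(z)\big),\qquad W_z(u)=\varepsilon\,\mathcal L\xi(z)/\varphi'(\tau).\tag{5.3}$$
All our densities are invariant under $\xi(k)\mapsto-\xi(-k)$.

Let $t=\xi_\lambda(z)$, and let $(p,A,A')$ be the jet at the nearest point of $\Sigma_\lambda$. Then $D^2\xi_\lambda=A-tA^2+O(t^2\varrho^{-3})$ and $D^3\xi_\lambda=A'+O(|t|\varrho^{-3})$. For $\ell\in\mathcal S^8$, Taylor's formula gives
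$$\mathcal L\xi_\lambda=\rho_0(t,p)+\rho_1(t,p)[A]+\rho_2(t,p;A,A')+O_\varepsilon(\langle\tau\rangle^{-6}\varrho^{-3}).\tag{5.4}$$
Here $\rho_0$ is the value of $\mathcal L$ on $t+p\cdot k$, and $\rho_1[A]$ is its derivative in the direction $\frac12A[k,k]$. The term $\rho_2$ is quadratic in $A$ plus linear in $A'$, with coefficients in $\varepsilon^{-1}\mathcal S^7$. By the invariance, $\rho_0$ and $\rho_2$ are odd in $t$, and $\rho_1$ is even.

If $\ell\in\mathcal S^a$ and $L(t,p)$ is its value on $t+p\cdot k$, then (5.3) gives
$$\rho_0\in\partial_t(L-p\cdot L_p)+\varepsilon^2\mathcal S^{a+2},\qquad\rho_1\in-L_{pp}+\varepsilon\mathcal S^{a+1},\qquad\int\rho_1\,dt=-\int L_{pp}\,dt.\tag{5.5}$$

We now define six terms. The parameters are fixed in the order $M$, $K$, $\zeta$, $N$, $r$, $\varepsilon$, $\delta$.

*The quadratic term.* Choose symmetric weights $a_{kl}>0$ for $k\ne l$ in $B$, invariant under signed permutations, such that
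$$\sum a_{kl}((k-l)\cdot p)^2=2|p|^2,\qquad\sum a_{kl}((k-l)\cdot p)^4=24c_4|p|^4$$
for some $c_4$. We also require $a_{kl}\ge a_*$ on $B^1=\{0,\pm e_j\}$, with $a_*>0$ independent of $r$. To obtain this, put unit weights on $B^1$ and tiny weights elsewhere. Cancel the coefficient of $\sum p_j^4$ by adding weight to differences of type $e_1$ or $(1,1,1,1)$, which contribute with opposite signs. Then normalize. Set
$$s_1=\varepsilon^2\ell^1=\frac14\sum a_{kl}(u(k)-u(l))^2+V(u(0)),\qquad V(\varphi)=\frac{\varepsilon^2}2\varphi'^2+c_4\varepsilon^4\Big(\varphi'\varphi'''-\frac12\varphi''^2\Big).$$
The 2-periodic extension of $V$ is $C^2$ and positive off the odd integers. Moreover,
$$V''(\varphi)=\varepsilon^2\varphi'''/\varphi'+O(\varepsilon^4\langle\tau\rangle^{-4}),\qquad V''(u)\asymp\varepsilon^2|u\mp1|^{2/3}\ \text{ near }\pm1.$$
Up to sixth derivatives, the equation of $s_1$ is $-\Delta u-c_4\Delta^2u+V'(u)=0$. So, for $|p|=1$ and $Ap=0$, this term contributes
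$$\rho_0\in\varepsilon^5\mathcal S^{13},\qquad\rho_1[A]\in-m\operatorname{tr}A+\varepsilon^4\mathcal S^{12},\qquad m:=\varphi'^2+2c_4\varepsilon^2\varphi'\varphi'''.$$

*The anisotropic terms.* Let $P\subset B$ be the set of integer points of the convex body with support function $N\sigma$. Let $\zeta\in\mathbb R^4$ and $\zeta_k'\in[-1,1]$ be independent random variables with smooth, even, compactly supported densities, the $\zeta'_k$ identically distributed. With $Y_k=\xi(k)+k\cdot\zeta+\zeta_k'$, define
$$\ell^2=\frac1{2N}\,\mathbb E\int_{\min_PY_k}^{\max_PY_k}\psi(\varepsilon t')\,dt'.$$
This function is smooth, since derivatives can be put on the joint density. It belongs to every $\mathcal S^a$. On affine functions its leading term is $\psi(\tau)H(p)$, where $H$ is the mollification by $\zeta$ of a function $\sigma+O(1/N)$. Taking $\zeta$ small and then $N$ large makes $H-\sigma$ as small as we wish in $C^2(\{\frac12\le|p|\le\frac32\})$.

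Let $D\xi$ be the centred difference gradient at 0. Let $\chi$ be a fixed invariant cut-off in the differences on $B^1$, equal to 1 when they are at most 2 in modulus. Put $\ell^3=\psi(\tau)R(D\xi)\chi$. Here $R$ is cut off to the above shell, and near the unit sphere it is defined by
$$\varepsilon\int(L^1+L^2+L^3)\,dt=\frac12(1+|p|^2)\int\varphi'^2+\sigma(p).\tag{5.6}$$
Thus $R=\sigma-H+O(\varepsilon^2)$ there, and $\|R\|_{C^2}$ is small.

Expand the contribution of $\ell^2+\ell^3$ in $\varepsilon$, holding $R$ fixed. The term of order $j$ is a multiple of $\psi^{(j)}(\tau)$. By parity, only odd $j$ occur in $\rho_0$ and only even $j$ in $\rho_1$. Since $\sigma=p\cdot D\sigma$, (5.5) shows that these two terms contribute
$$\rho_0\in\varepsilon^3\mathcal S^{13},\qquad\rho_1\in-\psi D^2\sigma+\varepsilon^2\mathcal S^{12}.$$

*The corrections.* Put $e=\frac12(|D\xi|^2-1)$ and $\hat\kappa=\frac12(\Delta_x-\Delta_y)\xi(0)$, with lattice Laplacians. For $|p|=1$, a term $b(t,D\xi)\,e\chi$ contributes $-\mathcal D_pb$ to $\rho_0$, where
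$$\mathcal D_pb=\frac12\sum_jp_j\big(b(t+p_j)-b(t-p_j)\big).$$
In the variable $\tau$, the symbol of $\mathcal D_p$ is $i\sum p_j\sin(\varepsilon\theta p_j)=i\varepsilon\theta(1+O(\varepsilon^2\theta^2))$. On a compact spectrum it is inverted by a Schwartz convolution followed by integration. Hence, if $\rho\in\mathcal S^a$, $a>1$, has zero integral, then $\mathcal D_pb=\rho$ has a solution $b\in\varepsilon^{-1}\mathcal S^{a-1}$, and parity is reversed. We extend such solutions in $p$ by nearest-point projection and a fixed cut-off. We use this three times.

1. The total $\rho_0\in\varepsilon^3\mathcal S^{13}$ is odd. Cancel it on the unit sphere by $\ell^4=b_0e\chi$, with $b_0\in\varepsilon^2\mathcal S^{12}$.

2. On $\mathbb T$, the new $\rho_1[Q]$ lies in $\varepsilon^2\mathcal S^{12}$. Its integral vanishes by (5.1), (5.5) and (5.6); note that $D_p^2(b_0e)[Q]=0$. Cancel it by $\ell^5=\hat\kappa b_1e\chi$, with $b_1\in\varepsilon\mathcal S^{11}$. This term contributes $-\mathcal D_pb_1$ to $\rho_1[Q]$, and nothing to $\rho_0$ on the sphere.

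3. Let $\rho_*(t,p)=\rho_2(t,p;Q,Q')$, $p\in\mathbb T$, be computed for $\ell^1+\dots+\ell^5$. It is odd, so $b_2=\mathcal D_p^{-1}\rho_*\in\varepsilon^{-2}\mathcal S^6$ exists. With a compactly supported cut-off $\vartheta$ equal to 1 near 0, put
$$\ell^6=\hat\kappa^2b_2\,e\chi\;\vartheta\big(\delta^{-2}\langle\tau\rangle^8(\hat\kappa^2+e^2)\big).$$

Extend $\varepsilon^2(\ell^2+\dots+\ell^6)$ to $u\in\mathbb R^B$ by setting $\xi(k)=\pm\infty$ when $\pm u(k)\ge1$. Let $s'$ be the sum of its translates by even constants, and let $W'$ be the energy of $s'$. Put $s=s_1+s'$.

**Lemma 5.2.** *The potential $s$ is $C^2$ and satisfies (S1)–(S3) with period 2. Among constants it is minimized exactly at the odd integers. If $u(i)$ is sufficiently close to $\pm1$, then*
$$\sum_l|\partial_lW_i'(u)|\le\tfrac14V''(u(i)).\tag{5.7}$$

**Proof:** With $\tau_k=\varepsilon\xi(k)$,
$$\partial_{u(k)}\partial_{u(l)}(\varepsilon^2\ell)=\frac{\partial_{\xi(k)}\partial_{\xi(l)}\ell}{\varphi'(\tau_k)\varphi'(\tau_l)}-\delta_{kl}\,\varepsilon\frac{\varphi''}{\varphi'^3}(\tau_k)\,\partial_{\xi(k)}\ell.$$
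For $\ell^2,\dots,\ell^6$, a mixed derivative vanishes unless $|\xi(k)-\xi(l)|\le C$. Hence the $k$th row of the Hessian in $u$ is

- $O(\langle\tau_k\rangle^{-3})$ for $\ell^2$ and $\ell^3$;
- $O(\varepsilon\langle\tau_k\rangle^{-3})$ for $\ell^4$ and $\ell^5$;
- $O_\varepsilon(\delta\langle\tau_k\rangle^{-2})$ for $\ell^6$, because $|\hat\kappa|+|e|\le C\delta\langle\tau\rangle^{-4}$ on its support.

Choose $\delta$ so that the last bound is at most $\varepsilon^3\langle\tau_k\rangle^{-2}$. The $k$th first derivative also tends to zero as $|\tau_k|\to\infty$. So the extension is $C^2$, and (5.7) follows from $V''\sim20\varepsilon^2\tau^{-2}$. The extension vanishes when all $u(k)\ge1$ or all $u(k)\le-1$, so the sum defining $s'$ is locally finite.

The function $\ell^2$ is an average of functions $\max_kF_k(u(k))-\min_kF_k(u(k))$ with nondecreasing $F_k$. These satisfy (2.1), so the mixed derivatives of $\ell^2$ are nonpositive. The other terms of $s'$ depend only on $B^1$. Their mixed derivatives are at most $C\|R\|_{C^2}+O(\varepsilon)<a_*$, with $C$ independent of $N$ and $r$. Since $\partial_k\partial_ls_1=-a_{kl}$, (S3) holds.

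Finally, $\ell^2\ge0$, while $\ell^3,\dots,\ell^6$ are bounded and vanish on constants. This gives (S2) and the statement about constants. □

**5.3. Barriers.** Let $\Phi$ equal $\varphi(\varepsilon\xi_\lambda)$ for $|\xi_\lambda|\le\eta\varrho$ and $\operatorname{sign}\xi_\lambda$ for $|\xi_\lambda|\ge2\eta\varrho$. In between, interpolate with a cut-off in $\xi_\lambda/\varrho$. Put
$$\beta=\omega/\varepsilon,\qquad\overline u_\lambda=\Phi+\beta,\qquad\underline u_\lambda(x,y)=-\overline u_\lambda(y,x).$$

**Proposition 5.3.** *The parameters can be chosen so that $W_z(\overline u_\lambda)>0>W_z(\underline u_\lambda)$ for all $z$ and all $\lambda\ge\lambda_0$.*

**Proof:** Below, $o(1)$ refers to $\lambda\to\infty$, uniformly in $z$, with all other parameters fixed.

(A) *The residual of $\Phi$.* We claim that, for $|\xi_\lambda|\le\eta\varrho/2$,
$$W_z(\Phi)\ge\varepsilon\omega\big[c_1K\psi/\varphi'-C_1\varphi'-o(1)\langle\tau\rangle^{-2}\big],\tag{5.8}$$
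where $c_1,C_1>0$ do not depend on $K$ or on small $\varepsilon$.

Apply (5.4) to $\ell^1+\dots+\ell^5$. Then $\rho_0=0$. Also $\rho_1[A]+m\operatorname{tr}A+\psi D^2\sigma[A]$ has coefficients in $\varepsilon\mathcal S^{11}$ and vanishes on cone jets. By (5.2) and Lemma 5.1,
$$\rho_1[A]\ge(c_1K\psi-C_1\varphi'^2)\,\omega,\qquad\rho_2=\kappa^2\rho_*(t,p_0)+O(\langle\tau\rangle^{-7}\omega/\varrho).$$

It remains to add $\ell^6$. Along $\xi_\lambda$ we have $e=O(\varrho^{-2})$ and $\hat\kappa=\kappa+O(\omega+\langle t\rangle\varrho^{-2})$, and both have gradient $O(\varrho^{-2})$. Regard $\ell^6$ as a function of $(t,D\xi,\hat\kappa,e)$. Its derivatives of order $i\le2$ in $(\hat\kappa,e)$ and order $j$ in $t$ are $O(\langle\tau\rangle^{-6-j}\varrho^{i-3})$. By the difference form (5.3), it contributes $O(\langle\tau\rangle^{-7}\varrho^{-2})$.

Where $\langle\tau\rangle^4\le c\varrho$ with $c$ small, we have $\vartheta=1$, and its contribution is
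$$-\kappa^2\rho_*(t,p_0)+O\big(\langle\tau\rangle^{-6}(\varrho^{-3}+\omega/\varrho)\big).$$
Elsewhere $\langle\tau\rangle^{-7}\varrho^{-2}\le C\langle\tau\rangle^{-6}\varrho^{-9/4}$. Since $9/4>11/5$, in both cases its sum with $\rho_2$ is $o(1)\langle\tau\rangle^{-6}\omega$. This proves (5.8).

(B) *The region $|\varepsilon\xi_\lambda|\ge\tau_0$.* Here $\tau_0$ is large, depending on $\varepsilon$. We have $\beta(z+k)=(1+o(1))\beta(z)$, and the second differences of $\beta$ are $O(\beta\varrho^{-2})$. By (5.7) and $\varrho^{-2}=o(\beta^{2/3})$,
$$W_z(\overline u_\lambda)-W_z(\Phi)\ge\tfrac12\big[V'(\Phi+\beta)-V'(\Phi)\big]-C\beta\varrho^{-2}\ge c_\varepsilon\beta\,(1-|\Phi|+\beta)^{2/3}.$$
If $|\xi_\lambda|\le\eta\varrho/2$, the right side is at least $c_\varepsilon'\omega\langle\tau\rangle^{-2}$. This exceeds the negative terms in (5.8).

Otherwise $1-|\Phi|=O(\varrho^{-3})$ and $D^2\Phi=O(\varrho^{-5})$ near $z$. Using (5.7) again, $W_z(\Phi)=O(\varrho^{-5})$. This is dominated by $\beta^{5/3}\ge\varrho^{-11/3}$.

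(C) *The region $|\varepsilon\xi_\lambda|\le\tau_0$.* Since $s\in C^2$,
$$W_z(\overline u_\lambda)-W_z(\Phi)=\beta\,(\Theta+o(1)),$$
where $\Theta$ is the derivative of $W_0$ at $\varphi(\varepsilon(t+p\cdot k))$ in the direction of the constant 1. The term $s_1$ contributes $V''$. The term $\ell^6$ contributes nothing, because it is cubic in $(\hat\kappa,e)$.

The sum $\ell^2+\dots+\ell^5\in\mathcal S^{11}$ has $L\in\psi\sigma+\varepsilon\mathcal S^{11}$ near the sphere. By (5.5) and the homogeneity of $\sigma$, its coefficients satisfy $\rho_0\in\varepsilon^2\mathcal S^{12}$ and $\rho_1[p\otimes p]\in\varepsilon\mathcal S^{11}$. The variation of $\xi$ is $h(t+p\cdot k)$, where $h=1/(\varepsilon\varphi'(\varepsilon t))$ and $h^{(j)}=O(\varepsilon^{j-1}\langle\tau\rangle^{4-j})$. So the variation of $\mathcal L$ is
$$h\,\partial_t\rho_0+h'\,p\cdot\partial_p\rho_0+h''\rho_1[p\otimes p]+O(\varepsilon^2\langle\tau\rangle^{-10})=O(\varepsilon^2\langle\tau\rangle^{-9}).$$
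By (5.3), $\Theta=V''+O(\varepsilon^3\langle\tau\rangle^{-5})$. Together with (5.8), this gives
$$\frac{W_z(\overline u_\lambda)}{\varepsilon\omega}\ge c_1K\frac\psi{\varphi'}-C_1\varphi'+\frac{\varphi'''}{\varphi'}-O(\varepsilon)\langle\tau\rangle^{-2}-o(1).$$
Since $\psi>0$ and $\varphi'''/\varphi'\sim20\tau^{-2}$, we can fix $K$ so that the first three terms add up to at least $\langle\tau\rangle^{-2}$ on $\mathbb R$. The right side is then positive for small $\varepsilon$ and large $\lambda$.

The jets of $-\xi_\lambda(y,x)$ also satisfy (5.2), and the sign in Lemma 5.1 is reversed. All error estimates above are two-sided, so the same argument applies to $\underline u_\lambda$. □

**Theorem 5.4.** *For every $n\ge4$ there is a potential satisfying (S1)–(S3), whose constant minimizers are exactly the integers, with a minimizer $0<u<1$ that is not Birkhoff. With $x=(i_1,i_2)$ and $y=(i_3,i_4)$,*
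$$u\to1\ \text{ as }|x|-|y|\to\infty,\qquad u\to0\ \text{ as }|x|-|y|\to-\infty.$$

**Proof:** Let $n=4$. The constants $\pm1$ minimize $s$ among constants, so they are minimizers [8, Theorem 3.21(1)]. By truncation, on each finite box there is a minimizer $u'\in[-1,1]$ with exterior data $\varphi(\varepsilon\xi_0)$.

For $\lambda\ge\lambda_0$, with $\lambda_0$ large, we have $\overline u_\lambda>\varphi(\varepsilon\xi_\lambda)\ge\varphi(\varepsilon\xi_0)$. For very large $\lambda$, also $\overline u_\lambda>1$ on the box. Now decrease $\lambda$. At a first contact point $z$, (S3) would give $0=W_z(u')\ge W_z(\overline u_\lambda)>0$. Hence $u'\le\overline u_{\lambda_0}$, and likewise $u'\ge\underline u_{\lambda_0}$.

Letting the box grow gives a minimizer between these two barriers. Since $\xi_{\lambda_0}-\xi_0$ is bounded and $\beta\to0$ at infinity, the change of variable $u\mapsto(u+1)/2$ gives the stated limits. For large fixed $|y|$, the sequence $i_1\mapsto u(i_1,0,y)$ is near 0 at $i_1=0$ and tends to 1 at both ends. So $u$ crosses $u(\cdot+e_1)$.

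For $n>4$, use this potential in the first four directions. Add the squared differences along all edges of $B$ in the other directions. To obtain (S2), also spread a small part of each term $(u(e_j)-u(0))^2$, $j\le4$, over the parallel edges of $B$; this does not change $W$. The energy is then a sum of four-dimensional energies and nonnegative terms. The latter vanish on the constant extension of $u$, which is therefore a minimizer. □

**Remark 5.5.** The potential in Theorem 5.4 is specially constructed, and we make no such claim for the nearest-neighbour model. In dimensions $n\le3$, the only case left undecided is $n=3$ with $\alpha\in\mathbb Q^3$. There both the planar geometry of Lemma 4.3 and the criterion (4.2) would need replacements.
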